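\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\adele}{\mathbb{A}}
\newcommand{\bs}{\backslash}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}

\title[A Tunnell--Saito theorem for Speh representations]
{On the restriction of Speh representations of $GL_{2n}$ to $GL_n$ of a quadratic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields. A tempered representation of $GL_2(F)$ gives rise to a Speh representation of $GL_{2n}(F)$ for every $n$. We prove that its restriction to $GL_n(E)$ has multiplicity one, and we determine all the generic quotients in terms of root numbers. The case $n=1$ is the theorem of Tunnell and Saito. The multiplicity is read off from the sign of a local functional equation, which we compute with the help of the residual automorphic spectrum.
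\end{abstract}
\maketitle

\section{Introduction}

Let $E/F$ be a quadratic extension of $p$-adic fields, with $p$ arbitrary. Viewing $E^n$ as a vector space over $F$ gives an inclusion
$$
H_n=GL_n(E)\subset G_n=GL_{2n}(F).
$$
Write $\nu=|\det|_F$; on $H_n$ this character is $|\det|_E$. Fix an irreducible tempered representation $\tau$ of $GL_2(F)$ with central character $\omega$. The Speh representation $\Pi_n=U(\tau,n)$ of $G_n$ is the Langlands quotient of the parabolically induced representation
$$
\nu^{\frac{n-1}2}\tau\times\nu^{\frac{n-3}2}\tau\times\cdots\times\nu^{\frac{1-n}2}\tau .
$$

\begin{definition}
The multiplicity in $\Pi_n$ of a smooth representation $\sigma$ of $H_n$ is
$$
m(\tau,\sigma)=\dim\Hom_{H_n}(\Pi_n,\sigma).
$$
\end{definition}

We prove that this number is $0$ or $1$ for every irreducible $\sigma$, and we compute it for every generic $\sigma$.

For $n=1$ the answer is classical. Waldspurger showed that a character $\chi$ of $E^\times$ has multiplicity at most one \cite{Wal}. Let $\tau_E$ be the base change of $\tau$, and let $\psi_0$ be a non-trivial character of $E$ trivial on $F$. Tunnell \cite{Tun} and Saito \cite{Sai} proved that
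$$
m(\tau,\chi)=1\iff \chi|_{F^\times}=\omega\ \text{ and }\ \epsilon(\tfrac12,\tau_E\otimes\chi^{-1},\psi_0)=1 .
$$
A global proof, resting on Waldspurger's theorem on toric periods, was given by Prasad \cite{Pra}.

Two generalizations to higher rank have been studied at length. In the Gan--Gross--Prasad problem \cite{GGP} the pair $(G_1,H_1)$ is replaced by a pair of classical groups. In the problem of Prasad and Takloo-Bighash \cite{PTB,XY} one keeps $(G_n,H_n)$, but tests only against characters of $H_n$. Neither describes the restriction of $\Pi_n$ to $H_n$.

Restrictions of Speh representations are better understood in other settings. Ito \cite{Ito}, using integrals of Ginzburg and Kaplan, treats block diagonal subgroups, among them the split form $GL_n(F)\times GL_n(F)$ of $H_n$. There is no sign obstruction in that case. Over $\rr$, {\O}rsted and Speh \cite{OrS} study the restriction from $GL_4(\rr)$ to $GL_2(\cc)$, and Ditlevsen and Frahm \cite{DF} that from $GL_{2n}(\rr)$ to $GL_{2n-1}(\rr)$. For $n=2$ our pair is essentially $(SO_6,SO_4\times SO_2)$, so that the theta correspondence is available. For $n\ge3$ and supercuspidal $\tau$ we know of no earlier determination of these multiplicities.

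\section{Main Results}

Parabolic induction and Jacquet functors are normalized, while $\ind$ denotes unnormalized compact induction. We use freely the geometric lemma, second adjointness, Casselman's criterion and Zelevinsky's theory \cite{BZ,Ren,Zel}. For irreducible $\pi$, let $\tilde\pi$ be the contragredient and $\omega_\pi$ the central character. The exponent $e(\pi)$ is the real number for which $\nu^{-e(\pi)}\pi$ has unitary central character. Square integrable representations are irreducible and have exponent $0$.

Put $\chi_E=\chi\circ N_{E/F}$ for a character $\chi$ of $F^\times$. For an irreducible representation $\sigma$ of $H_n$ put
$$
\sigma^c(g)=\sigma(\bar g),\qquad \sigma^*=\tilde\sigma^c\otimes(\omega_E\circ\det).
$$

\begin{theorem}\label{one}
For every irreducible representation $\sigma$ of $H_n$ we have $m(\tau,\sigma)\le1$. If equality holds then $\sigma\simeq\sigma^*$.
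\end{theorem}

Multiplicities in a direct integral are bounded by the smooth ones (cf.\ \cite{Ber}). Hence the unitary completion of $\Pi_n$ has a multiplicity free restriction to $H_n$. Our main result is the following criterion.

\begin{theorem}\label{main}
Let $\delta$ be a square integrable representation of $H_n$. Then $m(\tau,\delta)=1$ if and only if
$$
\Hom_{GL_n(F)}(\delta,\omega\circ\det)\ne0\quad\text{and}\quad
\epsilon(\tfrac12,\tau_E\times\tilde\delta,\psi_0)=1 .
$$
\end{theorem}

These are the building blocks for the general answer. Call $\delta_1\times\cdots\times\delta_l$ an \emph{ordered product} if the $\delta_i$ are essentially square integrable and $e(\delta_1)\le\cdots\le e(\delta_l)$.

\begin{theorem}\label{products}
Let $\sigma=\delta_1\times\cdots\times\delta_l$ be an ordered product. Then $m(\tau,\sigma)\le1$. Equality holds if and only if there is a permutation $w$ of $\{1,\dots,l\}$ with $w^2=1$ such that $\delta_{w(i)}\simeq\delta_i^*$ for all $i$, and $m(\tau,\delta_i)=1$ whenever $w(i)=i$.
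\end{theorem}

An irreducible representation embeds in the ordered product of its Langlands data, and equals that product if it is generic. So Theorem \ref{products} implies Theorem \ref{one}, and together with Theorem \ref{main} it lists all generic quotients of $\Pi_n$. There is one sign condition for each unpaired factor. For non-generic irreducible $\sigma$ we obtain only a necessary condition.

If $\tau$ is a principal series, then $\Pi_n$ is induced from a character, and Mackey theory reduces Theorem \ref{main} to distinction by $GL_n(F)$. Accordingly, Theorem \ref{products} has the shape of Matringe's classification for that problem \cite{Mat1}. If $\tau$ is supercuspidal, then $\Pi_n$ is a small constituent of an induced representation, and Mackey theory does not tell which functionals survive on it.

We therefore pass from $\Pi_n$ to $\Pi_{2n}$. We construct a family $Z(s)$ of invariant forms on $\Pi_{2n}\otimes(\nu^s\tilde\delta\times\nu^{-s}\tilde\delta)$ whose pole at $s=0$ has order exactly $m(\tau,\delta)$. The parity of this order is a sign in the functional equation of $Z(s)$. To find the sign we realize $\Pi_{2n}$ as a component of a residual representation and isolate one place in a factorizable period, a technique used for symplectic periods by Offen and Sayag \cite{OS}. We do this for two global forms whose bad places differ only at the given one, so that no ramified or archimedean integral has to be computed. The case $n=1$ is not assumed.

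Poles and globally computed functional equations of open periods were used to detect distinction for symmetric pairs by Matringe \cite{Mat2} and by Matringe, Offen and Yang \cite{MOY}. Our treatment of the global integral is the method of Zagier \cite{Zag}.

\section{Jacquet modules of the restriction}\label{jacquet}

Fix a non-trivial character $\psi$ of $F$ and a uniformizer $\varpi$ of $F$, and let $q=|\varpi|_F^{-1}$. Consider the unipotent radical attached to a flag of $F$-vector spaces. By means of $\psi\circ\tr$, its characters correspond to the nilpotent operators $X$ that send each graded piece to the next one. We need three facts.

(F1) The twisted Jacquet module of $\Pi_n$ attached to $X$ vanishes if $X^2\ne0$. That of a subquotient of a product of two characters, of $GL_i(F)$ and $GL_j(F)$, vanishes if $X$ has rank greater than $\min(i,j)$. Indeed, in both cases $X$ is outside the closure of the wave front orbit \cite{MW1,Var}.

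(F2) If the flag has two graded pieces of dimension $n$ and $X$ is an isomorphism between them, then the twisted Jacquet module of $\Pi_n$ is one dimensional. The element $(g,XgX^{-1})$ acts on it by $\omega(\det g)$. See \cite{CFGK,LM}.

(F3) Let $n=a+b$ with $a,b\ge1$. The Jacquet module of $\Pi_n$ with respect to $G_a\times G_b$ has the direct summand $\nu^{-b/2}\Pi_a\otimes\nu^{a/2}\Pi_b$. For every other constituent $\pi_1\otimes\pi_2$ we have $e(\pi_1)>-b/2$, and $\pi_1$ is a subquotient of a product of two characters of groups of unequal size.

Let us check (F3). For supercuspidal $\tau$ there is no other constituent \cite{Zel}. Write $\chi[i]$ for the character $\chi\circ\det$ of $GL_i(F)$. If $\tau=\chi_1\times\chi_2$ then $\Pi_n=\chi_1[n]\times\chi_2[n]$. If $\tau$ is the Steinberg representation twisted by $\chi$, then $\Pi_n=A_n-B_n$ in the Grothendieck group, where
$$
A_n=\nu^{1/2}\chi[n]\times\nu^{-1/2}\chi[n],\qquad B_n=\chi[n+1]\times\chi[n-1].
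$$
Take the term of the geometric lemma in which $\pi_1$ is a product of characters of sizes $a+j$ and $a-j$. For the three products above, $2a\,e(\pi_1)+ab$ equals $j^2$, $j^2+j$ and $j^2-j$ respectively. In the Steinberg case the four terms in which it vanishes add up to $\nu^{-b/2}(A_a-B_a)\otimes\nu^{a/2}(A_b-B_b)$. This gives (F3).

Write $E^n=V_1\oplus V_2$ with $V_1=E^a$ and $V_2=E^b$. Let $P=MN$ be the stabilizer of $V_1$ in $G_n$, and let $Q=LU=P\cap H_n$. Then $L=H_a\times H_b$ and the modulus characters satisfy $\delta_P|_L=\delta_Q^2$. Let $r$ and $\bar r$ be the Jacquet functors for $Q$ and its opposite. Put $t_a=\varpi1_a\in H_a$ and
$$
\Delta=\{(g,\bar g):g\in H_a\},\qquad \cS=\ind_\Delta^{H_a\times H_a}(\omega_E\circ\det).
$$

\begin{proposition}\label{filtration}
The representation $r(\Pi_n)$ of $L$ has a filtration with graded pieces $J_i$, $0\le i\le\min(a,b)$, listed from top to bottom, with the following properties.
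\begin{enumerate}
\item $J_0=(\Pi_a\otimes\Pi_b)\oplus J_0'$. On $J_0'$ the element $t_a$ satisfies a polynomial whose roots have absolute value $<1$.
\item For $0<i<a$, the piece $J_i$ is parabolically induced from a representation of $H_{a-i}\times H_i\times H_b$ on which $t_{a-i}$ satisfies a polynomial whose roots have absolute value $\le1$.
\item If $a\le b$, then $J_a$ is parabolically induced from the representation $\cS\otimes\Pi_{b-a}$ of $H_a\times H_a\times H_{b-a}$.
\end{enumerate}
\end{proposition}

We put $J_i=0$ for $i>b$.

\begin{proof}
The characters of $N/U$ are $\psi_X(y)=\psi(\tr_F Xy)$, where $X:V_1\to V_2$ is conjugate linear. The $L$-orbit of $X$ is determined by its rank $i$ over $E$. Regarding the $U$-coinvariants as a sheaf on the dual of $N/U$ gives a filtration with
$$
J_i=\delta_Q^{-1/2}\ind_{L_X}^L\Pi_X,\qquad \Pi_X=(\Pi_n)_{N,\psi_X},
$$
where $L_X$ is the stabilizer of $X$. Part (1) follows from (F3).

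The abelian unipotent groups
$$
N_1=\Hom_F(V_1/\ker X,\ker X),\qquad N_2=\Hom_F(V_2/\im X,\im X)
$$
fix $\psi_X$. A non-trivial character of either one, combined with $\psi_X$, corresponds to a nilpotent operator with non-zero square. By (F1), both groups act trivially on $\Pi_X$.

For $0<i<a$ it follows that $J_i$ is parabolically induced, and that $\Pi_X$ is a quotient of the unnormalized Jacquet module for the stabilizer of $\ker X$. By (F3), the eigenvalues of $t_{a-i}$ on the latter have absolute value at most $\nu(t_{a-i})^{(b+i)/2}$. The normalizations multiply them by the inverse of this number, which proves (2).

For $i=a$, the space $\Pi_X$ is obtained by taking first the Jacquet module for the stabilizer of $V_1\oplus\im X$, and then the twisted Jacquet module of (F2) in the factor $G_{2a}$. By (F1) and (F3), only the twist of $\Pi_{2a}\otimes\Pi_{b-a}$ survives. That twist cancels against the normalizations as in (1), and (F2) gives (3).
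\end{proof}

Most of these pieces are irrelevant for us. Let $R=\cc[q^s,q^{-s}]$, viewed as a ring of functions of $s$. Given a representation $\delta$ of $H_a$ and a smooth $R[H_b]$-module $B$, let $\delta[B]$ be the space $\delta\otimes B$ with $(g,h)\in L$ acting by $\delta(g)\otimes\nu(g)^{-s}h$.

\begin{lemma}\label{ext}
Let $\delta$ be essentially square integrable with $e(\delta)\le0$. There is $z_1\in R$ with $z_1(0)\ne0$ that annihilates $\Ext_L^*(J,\delta[B])$ for all $B$, where $J$ is $J_0'$ or one of the $J_i$ with $0<i<a$. The groups $\Ext^*_L(\Pi_a\otimes\Pi_b,\delta[B])$ are annihilated by
$$
z_0=\omega_\delta(\varpi)q^{2as}-\omega(\varpi)^a .
$$
\end{lemma}

\begin{proof}
A central element acts on an Ext group in the same way through either argument. Applied to $t_a$, this settles $\Pi_a\otimes\Pi_b$ and $J_0'$. For $J_i$, second adjointness replaces $\delta$ by its opposite Jacquet module for $H_{a-i}\times H_i$. This module is zero, or is irreducible with first factor of exponent less than $e(\delta)$. So $t_{a-i}$ acts on the second argument by $\alpha q^{2(a-i)s}$ with $|\alpha|>1$. Substitute this element in the polynomial of Proposition \ref{filtration}(2).
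\end{proof}

Let $\delta$ be as in the lemma, and let $\cE$ be a representation of $L$ of finite length, all of whose constituents have first factor $\delta$. Specializing to $s=0$ we get an exact sequence
\begin{equation}\label{seq}
0\to\Hom_L(\Pi_a\otimes\Pi_b,\cE)\to\Hom_L(r(\Pi_n),\cE)\to\Hom_L(J_a,\cE).
\end{equation}
The element $t_a$ is a scalar on $\Pi_a\otimes\Pi_b$. We will contrast this with its action on Jacquet modules of tempered representations.

\begin{lemma}\label{jordan}
Let $\sigma=\delta\times\sigma'$ be a product of square integrable representations in which the representation $\delta$ of $H_a$ occurs exactly $d$ times. The constituents of $r(\sigma)$ with first factor $\delta$ form a direct summand $\cE$ of length $d$, and all are isomorphic to $\delta\otimes\sigma'$. The operator $x=t_a-\omega_\delta(\varpi)$ satisfies $x^{d-1}\cE\ne0$. The same holds for $\bar r(\sigma)$.
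\end{lemma}

\begin{proof}
In the geometric lemma, a term either has a first factor of positive exponent, or has as first factor a subproduct of $\sigma$. Tempered representations are determined by their cuspidal support, so $\cE$ splits off. It has a filtration with one step for each copy of $\delta$.

Suppose that $\sigma=\delta\times\delta$ and $x\cE=0$. The center of $L$ then acts on $\cE$ by a unitary character. By Casselman's criterion the matrix coefficients of $\cE$ are square integrable modulo the center, so $\cE$ is semisimple. Frobenius reciprocity gives $\dim\Hom(\sigma,\sigma)=2$, whereas $\sigma$ is irreducible. Thus $x\cE\ne0$ in this case.

In general, place the copies of $\delta$ next to one another. Two consecutive steps of the filtration form a subquotient that is obtained from the module $\cE$ of $\delta\times\delta$ by parabolic induction in the second factor. Hence $x$ maps each graded piece isomorphically onto the next one. The assertion for $\bar r$ follows by taking contragredients.
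\end{proof}

For $\cE=\delta\otimes\sigma'$, write the sequence \eqref{seq} as
$$
0\to\mathcal C\to\mathcal H\xrightarrow{\rm res}\mathcal O .
$$
By Frobenius reciprocity, $\dim\mathcal H=m(\tau,\delta\times\sigma')$. Passing to maximal isotypic quotients shows that $\dim\mathcal C=m(\tau,\delta)\,m(\tau,\sigma')$ for irreducible $\sigma'$, with the convention $0\cdot\infty=0$.

\begin{lemma}\label{bound}
In the situation of Lemma \ref{jordan}, assume that $d\ge2$. Then $\mathcal C$ embeds in $\mathcal O/{\rm res}(\mathcal H)$. In particular $\dim\mathcal H\le\dim\mathcal O$.
\end{lemma}

\begin{proof}
Let $\cE$ be as in Lemma \ref{jordan} and put $\cE_2=\cE/x^2\cE$. There is an exact sequence
$$
0\to\delta\otimes\sigma'\xrightarrow{\iota}\cE_2\to\delta\otimes\sigma'\to0,
$$
in which the image of $\iota$ is the kernel of $x$, and the surjection is induced by the Frobenius map of $\sigma$. An element $\ell\in\mathcal C$ corresponds to a map $\Pi_n\to\sigma$. Applying $r$ to that map gives a lift $\hat\ell:r(\Pi_n)\to\cE_2$ of $\ell$. Since $\ell$ kills $J_a$, we have $\hat\ell|_{J_a}=\iota\circ\partial\ell$ for a unique $\partial\ell\in\mathcal O$, which depends linearly on $\ell$.

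Suppose that $\partial\ell={\rm res}(\ell')$. Then $\hat\ell-\iota\ell'$ kills $J_a$, so it factors through $\Pi_a\otimes\Pi_b$ by \eqref{seq}. On its image $x$ is both scalar and nilpotent. The image therefore lies in the kernel of $x$, and $\ell=0$.
\end{proof}

\section{Root numbers and the building blocks}

In this section $\delta$ is a square integrable representation of $H_n$. We apply \S\ref{jacquet} to $\Pi_{2n}$ with $a=b=n$, so that $J_n=\cS$.

Let $X_0:V_1\to V_2$ be coordinatewise conjugation. Fix a non-zero $(N,\psi_{X_0})$-equivariant form on $\Pi_{2n}$, and let $W_\xi(g)$ be its value on $\Pi_{2n}(g)\xi$. Fix also a non-zero form $\beta$ on $\tilde\delta\otimes\widetilde{\delta^*}$ that transforms under $\Delta$ by $\omega_E^{-1}\circ\det$. It is unique up to a scalar. Put
$$
\pi_s=\nu^{-s}\delta\otimes\nu^s\delta^*,\qquad I(s)=\nu^s\tilde\delta\times\nu^{-s}\widetilde{\delta^*}.
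$$
The space $\Hom_L(\cS,\pi_s)$ is one dimensional for every $s$. It is spanned by the map $\lambda_s$ given by
$$
\langle\lambda_s(\phi),u\rangle=\int_{H_n}\phi(g,1)\,\beta\big((\tilde\delta(g)\otimes1)u\big)\,\nu(g)^s\,dg .
$$

The family $\lambda_s$ is a map from $\cS$ to $\delta[B]$, where $B=R\otimes\delta^*$ is twisted by $\nu^s$. The obstruction to extending it to $r(\Pi_{2n})$ lies in $\Ext_L^1(r(\Pi_{2n})/\cS,\delta[B])$. By Lemma \ref{ext} it is killed by $z=z_0z_1^n$. So $\lambda_s$ extends to a family
$$
\ell_s\in\Hom_L(r(\Pi_{2n}),\pi_s)
$$
for which $z\ell_s$ is polynomial in $q^{\pm s}$. In particular $\ell_s$ has at most a simple pole at $s=0$. When $z(s)\ne0$, the same lemma shows that $\ell_s$ spans this Hom space.

Realize the $I(s)$ on a fixed space of functions on the standard maximal compact subgroup $K$ of $H_{2n}$. Then
$$
Z(s,\xi,f)=\int_K\langle\ell_s(\Pi_{2n}(\kappa)\xi),f(\kappa)\rangle\,d\kappa
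$$
is an $H_{2n}$-invariant form on $\Pi_{2n}\otimes I(s)$. By uniqueness,
\begin{equation}\label{integral}
Z(s,\xi,f)=\int_K\int_{H_n}W_\xi((g,1)\kappa)\,\beta\big((\tilde\delta(g)\otimes1)f(\kappa)\big)\,\nu(g)^{s-\frac n2}\,dg\,d\kappa
\end{equation}
in any half-plane where these integrals converge absolutely.

\begin{proposition}\label{pole}
Put $m=m(\tau,\delta)$.
\begin{enumerate}
\item We have $m\le1$, and $m=0$ unless $\delta\simeq\delta^*$.
\item We have $m(\tau,\delta\times\delta^*)\ge1$.
\item If $\delta\simeq\delta^*$, then $s^mZ(s)$ is holomorphic and non-zero at $s=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{bound} with $\sigma'=\delta$. Here $\dim\mathcal C=m^2$, while $\mathcal O$ has dimension one if $\delta\simeq\delta^*$ and is zero otherwise. This gives (1). The leading Laurent coefficient of $\ell_s$ at $0$ gives (2).

Assume that $\delta\simeq\delta^*$. If $\ell_s$ is holomorphic at $0$, then ${\rm res}(\ell_0)=\lambda_0$ spans $\mathcal O$. So $\ell_0\ne0$, and $m=0$ by Lemma \ref{bound}. Otherwise the residue of $\ell_s$ is a non-zero element of $\mathcal H$ that kills $\cS$. Then $\mathcal C\ne0$ and $m=1$.
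\end{proof}

Suppose that $\delta\simeq\delta^*$ and identify the two. Let $M(s):I(s)\to I(-s)$ be the standard intertwining operator. By uniqueness there is a rational function $\Gamma_\tau$ of $q^s$ such that
$$
Z(-s,\xi,M(s)f)=\Gamma_\tau(s)\,Z(s,\xi,f).
$$
Since $I(0)$ is irreducible, the leading term of $M(s)$ at $0$ is a non-zero scalar $cs^{-j}$. Proposition \ref{pole}(3) now gives
\begin{equation}\label{sign}
\Gamma_\tau(s)\sim(-1)^{m(\tau,\delta)}cs^{-j}\qquad(s\to0),
\end{equation}
with $c$ and $j$ independent of $\tau$.

\begin{proposition}\label{gamma}
Assume that $\delta\simeq\delta^*$, that $\tau$ is square integrable and that $\omega$ has finite order. For a suitable $\psi$ there is a tempered principal series $\tau'$ with central character $\omega$ such that
$$
\frac{\Gamma_\tau(s)}{\Gamma_{\tau'}(s)}=
\frac{\gamma(s+\frac12,\tau_E\times\tilde\delta,\psi_0)}{\gamma(s+\frac12,\tau'_E\times\tilde\delta,\psi_0)} .
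$$
\end{proposition}

We first deduce the main theorem from this.

\begin{proof}[Proof of Theorem \ref{main}]
Put $m_0=\dim\Hom_{GL_n(F)}(\delta,\omega\circ\det)$. We claim that
\begin{equation}\label{ps}
m(\tau',\delta)=m_0
\end{equation}
for every tempered principal series $\tau'=\chi_1\times\chi_2$ with $\chi_1\chi_2=\omega$.

The representation $U(\tau',n)=\chi_1[n]\times\chi_2[n]$ lives on the Grassmannian of $n$-dimensional $F$-subspaces of $E^n$. The $H_n$-orbit of such a subspace is determined by the dimension $i$ of the largest $E$-subspace inside it. This orbit contributes the subquotient
$$
\nu^{i/2}(\chi_{1,E}\circ{\det}_i)\times\ind_{GL_{n-2i}(F)}^{H_{n-2i}}(\omega\circ\det)\times\nu^{-i/2}(\chi_{2,E}\circ{\det}_i).
$$
For $i>0$ the first factor has positive exponent, whereas the first factor of an opposite Jacquet module of $\delta$ has negative exponent. As in Lemma \ref{ext}, all Ext groups with $\delta$ vanish. The open orbit $i=0$ contributes $\Hom_{GL_n(F)}(\tilde\delta,\omega^{-1}\circ\det)$, which has dimension $m_0$ by complex conjugation. This proves \eqref{ps}.

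If $\delta\not\simeq\delta^*$, then $m(\tau,\delta)=m_0=0$ by Proposition \ref{pole} and \eqref{ps}. So assume that $\delta\simeq\delta^*$. The twists of $\tilde\delta$ by $\chi_{1,E}$ and $\chi_{2,E}$ are then conjugate duals of one another, and therefore
\begin{equation}\label{trivial}
\epsilon(\tfrac12,\tau'_E\times\tilde\delta,\psi_0)=1
\end{equation}
by \cite[\S5]{GGP}. This proves the theorem when $\tau$ is a principal series.

Let $\tau$ be square integrable. The assertion is unchanged if we twist $\tau$ by a unitary character $\chi$ and $\delta$ by $\chi_E$, so we may take $\omega$ of finite order. The parameters in Proposition \ref{gamma} are tempered and conjugate self-dual, so their $\gamma$-factors at $\frac12$ equal their $\epsilon$-factors. From \eqref{sign}, \eqref{ps} and \eqref{trivial} we get
\begin{equation}\label{final}
(-1)^{m(\tau,\delta)-m_0}=\epsilon(\tfrac12,\tau_E\times\tilde\delta,\psi_0).
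\end{equation}
If $m_0=1$ this is the assertion.

If $m_0=0$, extend $\omega$ to a unitary character $\mu$ of $E^\times$. A conjugate self-dual square integrable representation is distinguished by $GL_n(F)$ exactly when its parameter is conjugate-orthogonal \cite{Kab,AKT,AR,Hen}. So the parameter of $\mu^{-1}\delta$ is conjugate-symplectic. The same is true of $\mu^{-1}\tau_E$, because the parameter of $\tau$ preserves an alternating form up to $\omega$. Hence the parameter of $\tau_E\times\tilde\delta$ is conjugate-orthogonal, and its root number for $\psi_0$ is $1$ by \cite[Proposition 5.2]{GGP}. Now \eqref{final} gives $m(\tau,\delta)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gamma}]
We begin by choosing global data.

\begin{lemma}\label{global}
There exist:
\begin{enumerate}
\item a quadratic extension $k'/k$ of number fields whose completion at a place $v_0$ is $E/F$, and a non-trivial character $\psi$ of $\adele/k$, where $\adele=\adele_k$;
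\item a unitary cuspidal representation $\rho$ of $GL_n(\adele_{k'})$ with $\rho_{v_0}=\tilde\delta$;
\item a finite set $S$ of places, containing $v_0$ and the infinite places, outside which these data are unramified;
\item cuspidal representations $\tau_1,\tau_2$ of $GL_2(\adele)$ with a common central character $\Omega$, unramified outside $S$ and isomorphic at every place of $S'=S\setminus\{v_0\}$, such that $\tau_{1,v_0}=\tau$ and $\tau_{2,v_0}$ is a tempered principal series.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the lemma]
Choose $k$ totally real, then $k'$ and $\psi$, and a finite order Hecke character $\Omega$ with $\Omega_{v_0}=\omega$. For the existence of $\rho$ see \cite[Ch.~1, \S6]{AC}. Take $S$ large enough that $\Omega$ is also unramified outside $S$ and that $S'$ contains two finite places.

We apply the simple trace formula \cite{GJ} with central character $\Omega$; compare \cite{Wei}. Outside $S$ the test function is the unit of the spherical Hecke algebra. At each finite place of $S'$ it is a supercuspidal matrix coefficient that is non-zero at $1$. At each real place it is a pseudo-coefficient of a discrete series representation whose weight has the parity of $\Omega_v$. At $v_0$ we make two choices. The first is a pseudo-coefficient of $\tau$. The second is a function, non-zero at $1$, in the Bernstein component of some $\chi_1\times\chi_2$ with $\chi_1\chi_2=\omega$ and $\chi_1/\chi_2$ ramified.

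Apart from the identity, only classes that are elliptic at all real places contribute. They lie in a finite set independent of the weights, and their terms stay bounded as the weights grow. The identity term tends to infinity with the formal degrees. So for one choice of large weights both cuspidal traces are non-zero. Components of cusp forms are unitary and generic, and the unitary members of the chosen Bernstein component are tempered principal series. This gives $\tau_1$ and $\tau_2$.
\end{proof}

We regard the groups of this section as defined over $k$, and write $H=H_{2n}$. Let $\Sigma_i$ be the residual representation of $GL_{4n}(\adele)$ with components $U(\tau_{i,v},2n)$ \cite{MW2}. For a smooth $\varphi\in\Sigma_i$, let $\varphi_X$ be its Fourier coefficient along $N$ for $\psi_X$. By \cite{CFGK}, the coefficient $\varphi_{X_0}$ is non-zero on $\Sigma_i$, the corresponding local functionals are unique at all places, and $\varphi_{X_0}$ transforms under $\Delta(\adele)$ by $\Omega_{k'}\circ\det$. In particular it is factorizable.

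Put $\rho'=\tilde\rho^c\otimes\Omega_{k'}^{-1}$. Let $f$ be a $K$-finite vector in the representation induced from $\rho\otimes\rho'$. Put $f_s=e^{sy}f$, where
$$
y(u(g_1,g_2)\kappa)=\log|\det g_1|-\log|\det g_2| .
$$
With $\mathcal X=\adele^\times L(k)U(\adele)\bs H(\adele)$, define
$$
\cZ(s,\varphi,f)=\int_{\mathcal X}\sum_X\varphi_X(h)\,f_s(h)\,dh,
$$
where $X$ runs over the rational conjugate linear isomorphisms $V_1\to V_2$. We use the same notation with $\rho$ and $\rho'$ interchanged.

\begin{lemma}\label{fe}
The integral $\cZ(s,\varphi,f)$ converges absolutely in a right half-plane and continues meromorphically to $\cc$. If $M(s)$ is the global intertwining operator, then
$$
\cZ(s,\varphi,f)=\cZ(-s,\varphi,M(s)f).
$$
\end{lemma}

\begin{proof}[Proof of the lemma]
Write elements of $L(\adele)$ as $al$, with $a$ in the archimedean split center and $l\in L(\adele)^1$. Since $\varphi$ has uniform moderate growth, integration by parts along $N$ gives
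$$
\sum_{X\ne0}|\varphi_X(al\kappa)|\ll_A e^{-Ay(a)}\|l\|^{C_A}
$$
for every sufficiently large $A$. Cusp forms decrease rapidly, so $\cZ$ converges in a right half-plane. Moreover, its part over $y>T$ is entire for any fixed $T$.

The constant term $\varphi_U$ is the sum of the $\varphi_X$ over all conjugate linear $X$. Let $X$ be non-zero and not invertible. The proof of Proposition \ref{filtration} shows that $\varphi_X$ is left invariant under $N_1(k_{v_0})$. It is also invariant under $N_1(k)$, hence under $N_1(\adele)$ by strong approximation. Now $N_1\cap L$ is the unipotent radical of a proper parabolic subgroup of $L$. So the sum over the orbit of $X$ is orthogonal to the cusp forms on $L(k)\bs L(\adele)^1$.

The term $X=0$ is finite under the split center of $L$. Its integral against $f_s$ over the fibers of $y$ is thus $e^{sy}b(y)$, with $b$ an exponential polynomial. The integrals of this function over $y\le T$ and over $y>T$ continue meromorphically, and their sum is zero. Consequently
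$$
B(s,f)=\int_{\mathcal X,\ y>T}\varphi_Uf_s,
$$
which converges in a left half-plane, continues meromorphically. For $\re s$ large we have
$$
\int_{\mathcal X,\ y\le T}\varphi_Uf_s=\cZ(s,\varphi,f)-B(s,f).
$$

Take $T$ large and let ${\rm Eis}(f,s)$ be the Eisenstein series. Its truncation is meromorphic in $s$ and rapidly decreasing \cite{Art}. For $\re s$ large it is given by
$$
\Lambda^T{\rm Eis}(f,s)(h)=\sum_{\gamma\in Q(k)\bs H(k)}\big(f_s1_{y\le T}-(M(s)f)_{-s}1_{y>T}\big)(\gamma h).
$$
Integrating against $\varphi$ and unfolding, we obtain
$$
\cZ(s,\varphi,f)=\int_{\adele^\times H(k)\bs H(\adele)}\varphi\,\Lambda^T{\rm Eis}(f,s)+B(s,f)+B(-s,M(s)f).
$$
The right side is meromorphic. It is unchanged by $(s,f)\mapsto(-s,M(s)f)$, because of the functional equation of the Eisenstein series and the identity $M(-s)M(s)=1$.
\end{proof}

The invertible $X$ form one $L(k)$-orbit, with stabilizer $\Delta(k)$. Unfold the sum over this orbit. The inner integral over $\adele^\times\Delta(k)\bs\Delta(\adele)$ is then the Petersson pairing of $\rho$ with $\tilde\rho$. Hence, for pure tensors and $\re s$ large, $\cZ$ is the product over all places of absolutely convergent integrals $Z_v$ of the form \eqref{integral}.

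No $Z_v$ vanishes identically. Indeed, translating $\xi$ by $N(k_v)$ multiplies $W_\xi((g,1))$ by an arbitrary additive character of $g$. If all the inner integrals in \eqref{integral} vanished, then so would their integrands, which is false at $g=1$.

\begin{lemma}\label{unramified}
For $v\notin S$ and normalized spherical data,
$$
Z_v(s)=L_v(s+\tfrac12,\tau_{i,k'}\times\rho)\,D_v(s),
$$
where $D_v$ depends only on $\rho_v$ and $\Omega_v$.
\end{lemma}

\begin{proof}[Proof of the lemma]
Let $\mathfrak o\subset\mathfrak o'$ be the maximal orders of $k_v$ and $k'\otimes_kk_v$, and let $\Lambda_0=\mathfrak o'^n$. Write $[\Lambda:\Lambda']$ for the $\mathfrak o$-length of $\Lambda/\Lambda'$. Let $\tau_{i,v}=\chi_1\times\chi_2$ have Satake parameters $\alpha_1,\alpha_2$. The spherical function $W$ is given by
\begin{equation}\label{sato}
W((g,1))=\nu(g)^nw(g),\qquad
w(g)=\sum_{g\Lambda_0\subset\Lambda\subset\Lambda_0}\alpha_2^{[\Lambda_0:\Lambda]}\alpha_1^{[\Lambda:g\Lambda_0]},
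\end{equation}
where $\Lambda$ runs over $\mathfrak o$-lattices (cf.\ \cite{Sat}).

To see this, let $\Phi$ denote the characteristic function of integral matrices. Take for the spherical vector of $\chi_1[2n]\times\chi_2[2n]$ the section
$$
h\mapsto(\chi_1\nu^n)(h)\int_{GL_{2n}(k_v)}\Phi((0,u)h)\,(\chi_1\chi_2^{-1}\nu^{2n})(u)\,du .
$$
In the range of convergence its Jacquet integral at $(g,1)$ equals
$$
\nu(g)^n\int\Phi(ug)\,\chi_1(\det ug)\,\Phi(u^{-1})\,\chi_2(\det u^{-1})\,du .
$$
This is \eqref{sato}, with $\Lambda=u^{-1}\Lambda_0$. The general case follows by analytic continuation.

Write $\mathfrak o'=\mathfrak o[\theta]$. For an $\mathfrak o$-lattice $\Lambda$ put
$$
\Lambda^+=\Lambda+\theta\Lambda,\qquad \Lambda^-=\{u\in\Lambda:\theta u\in\Lambda\}.
$$
These are the smallest $\mathfrak o'$-lattice containing $\Lambda$ and the largest one contained in it. Multiplication by $\theta$ induces an isomorphism $\Lambda/\Lambda^-\simeq\Lambda^+/\Lambda$. The term of $\Lambda$ in $w(g)$ is therefore
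$$
\alpha_2^{[\Lambda_0:\Lambda^+]}\,(\alpha_1\alpha_2)^{[\Lambda^+:\Lambda]}\,\alpha_1^{[\Lambda^-:g\Lambda_0]} .
$$
Grouping terms according to $\Lambda^+$ and $\Lambda^-$ expresses $w$ as a convolution $\Phi_2*\Psi*\Phi_1$ of spherical functions on $H_n(k_v)$, where
$$
\Phi_j(g)=\Phi(g)\,\alpha_j^{[\Lambda_0:g\Lambda_0]},\qquad
\Psi(g)=\sum_{\Lambda^+=\Lambda_0,\ \Lambda^-=g\Lambda_0}(\alpha_1\alpha_2)^{[\Lambda_0:\Lambda]} .
$$
By \eqref{integral}, $Z_v(s)$ is the eigenvalue of $w$ on the spherical vector of $\nu^{s+n/2}\rho_v$. The eigenvalue of $\Phi_j$ is the unramified Godement--Jacquet integral, namely $L_v(s+\frac12,\chi_{j,k'}\rho)$. The function $\Psi$ depends on $\tau_{i,v}$ only through $\alpha_1\alpha_2$.
\end{proof}

We now compare $i=1$ with $i=2$. At the places of $S'$ the components of $\Sigma_1$ and $\Sigma_2$ are isomorphic, and we use the same vectors and functionals for both. Outside $S$ we use spherical data. Then
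$$
\cZ(s,\varphi,f)=Z_{v_0}(s)\,L^S(s+\tfrac12,\tau_{i,k'}\times\rho)\,Y(s),
$$
where $Y=\prod_{v\in S'}Z_v\prod_{v\notin S}D_v$ does not depend on $i$. We can arrange that $Y\not\equiv0$. It is meromorphic because the other three functions in the formula are.

Apply the same reasoning with $\rho'$ in place of $\rho$. The partial $L$-function of $\tau_{i,k'}\times\rho'$ is that of $\tilde\tau_{i,k'}\times\tilde\rho$. Using the local functional equation at $v_0$, we find
$$
\cZ(-s,\varphi,M(s)f)=\Gamma_{\tau_{i,v_0}}(s)\,Z_{v_0}(s)\,L^S(\tfrac12-s,\tilde\tau_{i,k'}\times\tilde\rho)\,Y'(s).
$$
The meromorphic function $Y'$ includes the intertwining operator away from $v_0$, and a constant arising from the identification of $\rho_{v_0}$ with $\rho'_{v_0}$. It too is independent of $i$.

By Lemma \ref{fe} and the functional equation of Rankin--Selberg $L$-functions \cite{CPS},
$$
\Gamma_{\tau_{i,v_0}}(s)=\frac{Y(s)}{Y'(s)}\prod_{v\in S}\gamma_v(s+\tfrac12,\tau_{i,k'}\times\rho,\psi\circ\tr).
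$$
Divide the case $i=1$ by the case $i=2$. Only the factors at $v_0$ remain. Their ratio does not depend on the additive character, since the central characters agree. This proves the proposition, with $\tau'=\tau_{2,v_0}$.
\end{proof}

\section{Induction from the building blocks}

We return to the local setting and prove Theorem \ref{products}. It remains to compute the space $\mathcal O$ of \S\ref{jacquet}. The empty product is assigned multiplicity one.

\begin{lemma}\label{open}
Let $\delta$ be an essentially square integrable representation of $H_a$. Let $\sigma'$ be an ordered product on $H_b$ whose factors have exponent at most $-e(\delta)$. Then $\Hom_L(J_a,\delta\otimes\sigma')=0$ unless $\delta^*$ is a factor of $\sigma'$. If it is, this space has dimension $m(\tau,\sigma'')$, where $\sigma''$ is obtained from $\sigma'$ by omitting one copy of $\delta^*$.
\end{lemma}

\begin{proof}
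We may assume that $a\le b$. The maximal $\delta$-isotypic quotient of $\cS$ for the first copy of $H_a$ is $\delta\otimes\delta^*$. By Proposition \ref{filtration}(3) and second adjointness,
$$
\Hom_L(J_a,\delta\otimes\sigma')=\Hom_{H_b}(\delta^*\times\Pi_{b-a},\sigma')=\Hom_{H_{b-a}}(\Pi_{b-a},D).
$$
Here $D=\Hom_{H_a}(\delta^*,\bar r(\sigma'))$, the Jacquet module being taken for $H_a\times H_{b-a}$.

Write $\sigma'=\sigma_1\times\sigma_2$, where $\sigma_2$ is the product of the factors of exponent $e(\delta^*)=-e(\delta)$. In the geometric lemma for $\bar r(\sigma')$, every first factor has exponent at most $-e(\delta)$, with equality only if it is a subproduct of $\sigma_2$. So $D=0$ unless $\delta^*$ is a factor of $\sigma_2$.

In that case, apply Lemma \ref{jordan} to the unitary twist of $\sigma_2$. The relevant summand of $\bar r(\sigma')$ is obtained from the summand $\cE$ of $\bar r(\sigma_2)$ by inducing with $\sigma_1$ in the second factor. Every map from $\delta^*$ lands in the kernel of $t_a-\omega_{\delta^*}(\varpi)$. By the lemma and the exactness of induction, this kernel is $\delta^*\otimes\sigma''$. Hence $D=\sigma''$.
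\end{proof}

\begin{proof}[Proof of Theorem \ref{products}]
We use induction on $l$. For $l=1$, central characters show that the multiplicity vanishes unless $e(\delta_1)=0$, and then Proposition \ref{pole}(1) applies. Let $l\ge2$.

Consider the automorphism of $G_n$ that sends an element to its inverse adjoint for the form $\tr_{E/F}({}^t\bar uv)$. It acts on $H_n$ by $g\mapsto{}^t\bar g^{-1}$. By the theorem of Gelfand and Kazhdan, applying it and then twisting by $\omega\circ\det$ preserves $\Pi_n$ and takes $\sigma$ to $\delta_l^*\times\cdots\times\delta_1^*$. We may therefore assume that
$$
e(\delta_1)+e(\delta_l)\le0 .
$$
Write $\delta=\delta_1$ and $\sigma=\delta\times\sigma'$. Then $e(\delta)\le0$, and Lemma \ref{open} applies.

Suppose that $e(\delta)<0$. In Lemma \ref{ext} we then have $z_0(0)\ne0$ as well, so ${\rm res}:\mathcal H\to\mathcal O$ is an isomorphism. Thus $m(\tau,\sigma)=m(\tau,\sigma'')$ if $\delta^*$ is a factor of $\sigma'$, and $m(\tau,\sigma)=0$ otherwise. Since $\delta\not\simeq\delta^*$, the assertion follows by induction.

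Suppose that $e(\delta)=0$. Then all the exponents vanish, and $\sigma$ is irreducible and independent of the order of its factors. We first prove the bound and the necessity of the condition.

If $m(\tau,\delta)=0$ then $\mathcal C=0$, and if $\delta$ is a factor of $\sigma'$ then Lemma \ref{bound} applies. In both cases $m(\tau,\sigma)\le\dim\mathcal O$. We conclude by Lemma \ref{open} and induction, pairing $\delta$ with a copy of $\delta^*$. In the remaining case $m(\tau,\delta)=1$, and $\delta^*\simeq\delta$ is not a factor of $\sigma'$. Then $\mathcal O=0$ and $m(\tau,\sigma)=m(\tau,\sigma')$. We conclude by induction, taking $w(1)=1$.

Finally, Proposition \ref{filtration}(1) and Frobenius reciprocity show that a product of representations of non-zero multiplicity has non-zero multiplicity. If $w$ exists, then $\sigma$ is a product of factors $\delta_i$ with $m(\tau,\delta_i)=1$ and of factors $\delta_i\times\delta_i^*$. The latter have non-zero multiplicity by Proposition \ref{pole}(2). Hence $m(\tau,\sigma)=1$.
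\end{proof}

As explained in \S2, Theorem \ref{one} follows.

\end{document}
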